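\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Twisting $2$-cocycles from a single representation]{Twisting $2$-cocycles for
non-standard quantum groups from a single representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, complete proof of the theorem of Jacobs and Cornwell which attaches a
$2$-cocycle on an FRT bialgebra to an invertible solution of three matrix equations. One
equation defines a representation, and the other two say that certain matrices commute with
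its tensor powers. We also show that, for the Fronsdal-Galindo twist, two of the equations
are images of the Yang-Baxter equation and the third is a commutation of matrix units, so
that none of them has to be expanded in components.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld's twisting~\cite{Dr} makes new quantum groups out of old ones. Reshetikhin~\cite{Resh}
used it to account for the multiparameter standard quantum groups, but the non-standard
$R$-matrices of Cremmer and Gervais~\cite{CG} and of Fronsdal and Galindo~\cite{FG} called for
twists of another kind. Hodges~\cite{H} constructed such twists from disjoint Belavin-Drinfeld
triples. Jacobs and Cornwell~\cite{JC} then gave a criterion in terms of numerical matrices
alone: a solution $F$ of three equations determines a $2$-cocycle on the FRT bialgebra $A(R)$.
This is their main result, Theorem~3.1 of~\cite{JC}. Its principal application, their
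Proposition~3.4, is a twist leading to the Fronsdal-Galindo quantum groups.

The proof of the theorem in~\cite{JC} is a brief sketch. The closest later treatment we know is
that of Kulish and Mudrov~\cite{KM2}, who write the value of the cocycle on words of lengths $m$
and $m'$ as an ordered product of $mm'$ copies of $F$. To complete an argument on these lines,
one shows that the product can be taken by rows or by columns, that it respects the relations of
$A(R)$ in each argument, that it has a convolution inverse, and that it obeys the cocycle
condition. For the Fronsdal-Galindo matrix, the verification of the three equations is left to the
reader in~\cite{JC}. The corresponding universal twist was built in~\cite{KM1} from a pair of
quantised Borel subalgebras, and arbitrary triples were treated in~\cite{ESS,IO}.

In this article both results are proved from the beginning. Section~2 contains the definitions
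and a lemma, which is little more than the definition of $A(R)$. The proofs follow in
Sections~3 and~4.
\begin{itemize}
\item
The cocycle is obtained by applying the lemma twice, and it arrives already well defined,
counital, multiplicative and invertible. The cocycle condition then says that one matrix commutes
with one representation, which is tested on the generators. There is no induction, and no
rearrangement of a double product.
\item
The Fronsdal-Galindo matrix is shown to be a block of the standard $R$-matrix, reflected and
rescaled, plus a diagonal matrix. Two of the three equations are thereby inherited from the quantum
Yang-Baxter equation (QYBE). Neither quantised enveloping algebras nor root vectors are needed.
\end{itemize}
The theorem is elementary on any approach, and the first of these savings is one of
organisation. The second removes the real computation.

Several of the ideas are borrowed. Matrices of linear functionals go back to~\cite{FRT}, and
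defining a bilinear form through a map into the dual algebra is familiar from the construction of
$R$-forms~\cite{LT,Maj}. Equations of the type $RFF=FFR$ are read as conditions for a
representation in~\cite{KM2}; see also~\cite{Mud}. That a multiplicative form with commuting legs
is a cocycle is the principle behind the twisted square of Reshetikhin and
Semenov-Tian-Shansky~\cite{RS}, and the commutation of individual copies of $F$ is used
in~\cite{JC}. Finally, the idea that these twists are transported $R$-matrices underlies
\cite{H,KM1,ESS,IO}. Our contribution is the arrangement of the proof in Section~3 and the direct
matrix argument in Section~4.

\section{FRT bialgebras and the convolution product}

We first fix the notation. Let $M$ be the algebra of $n\times n$ matrices over a field $\Bbbk$,
with matrix units $e_{ij}$. Subscripts on matrices label tensor factors, or \emph{legs}. Given any
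$R\in M\ot M$, put $\hat R=PR$, where $P$ is the flip.

\begin{defn}
The \emph{FRT bialgebra} $A=A(R)$ is generated by the entries of a matrix
$T=\sum e_{ij}\ot T_i^j$, subject to $R_{12}T_1T_2=T_2T_1R_{12}$. Equivalently, the relations say
that $\hat R_{12}$ commutes with $T_1T_2$. The matrix $T$ is \emph{multiplicative}, that is,
$\Delta(T_i^j)=\sum_lT_i^l\ot T_l^j$ and $\ep(T_i^j)=\delta_i^j$.
\end{defn}

For a list $I=(i_1,\dots,i_m)$ of distinct legs, write $T_I=T_{i_1}\cdots T_{i_m}$, with $T_I=1$
for the empty list. These matrices are multiplicative and their entries span $A$. Linear maps are
applied to them entry by entry. If $u,v$ are linear maps from $A$ to an algebra $B$, their
convolution $(u*v)(a)=u(a_{(1)})v(a_{(2)})$ is therefore given by a matrix product,
\begin{equation}
(u*v)(T_I)=u(T_I)\,v(T_I). \label{conv}
\end{equation}
The dual space $A^*$ is always given the convolution product. There are then natural
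identifications of convolution algebras,
\begin{equation}
\Hom(A,M)=M\ot A^*,\qquad \Hom(A,A^*)=(A\ot A)^*. \label{ident}
\end{equation}
Homomorphisms, anti-homomorphisms and representations are unital unless stated otherwise.

\begin{defn}
A \emph{counital $2$-cocycle} on $A$ is a convolution invertible bilinear form $\chi$ such that
$\chi(1,a)=\chi(a,1)=\ep(a)$ and
\begin{equation}
\chi(a_{(1)},b_{(1)})\,\chi(a_{(2)}b_{(2)},c)=\chi(b_{(1)},c_{(1)})\,\chi(a,b_{(2)}c_{(2)})
\label{coc}
\end{equation}
for all $a,b,c\in A$.
\end{defn}

\begin{lem}
Let $B$ be an algebra and let $Y\in M\ot B$ be invertible. If $\hat R_{12}$ commutes with $Y_1Y_2$
(respectively $Y_2Y_1$), then $T\mapsto Y$ extends to a convolution invertible homomorphism
(respectively anti-homomorphism) $u:A\to B$.
\end{lem}

\begin{proof}
In the first case $u$ exists by the definition of $A$. As $\hat R_{12}$ also commutes with
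$Y_2^{-1}Y_1^{-1}$, the assignment $T\mapsto Y^{-1}$ extends to an anti-homomorphism $\bar u$. The
two maps send $T_1\cdots T_m$ to $Y_1\cdots Y_m$ and $Y_m^{-1}\cdots Y_1^{-1}$, so they are
mutually inverse by~(\ref{conv}). For the second case, exchange the roles of $Y$ and $Y^{-1}$.
\end{proof}

\section{The construction of the twisting $2$-cocycles}

We can now prove the theorem of Jacobs and Cornwell. No condition is placed on $R$.

\begin{thm}\label{main}
Let $F\in M\ot M$ be invertible, and suppose that
\begin{align}
F_{12}F_{23}&=F_{23}F_{12}, \label{c1}\\
R_{12}F_{23}F_{13}&=F_{13}F_{23}R_{12}, \label{c2}\\
R_{23}F_{12}F_{13}&=F_{13}F_{12}R_{23}. \label{c3}
\end{align}
Then $A(R)$ carries a counital $2$-cocycle $\chi$ with $\chi(T_1,T_2)=F_{12}$ and
\begin{align}
\chi(ab,c)&=\chi(b,c_{(1)})\,\chi(a,c_{(2)}), \label{m1}\\
\chi(a,bc)&=\chi(a_{(1)},b)\,\chi(a_{(2)},c). \label{m2}
\end{align}
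In particular, $\chi(T_1T_2,T_3)=F_{23}F_{13}$ and $\chi(T_1,T_2T_3)=F_{12}F_{13}$.
\end{thm}

\begin{proof}
We use the fact that a matrix commutes with a representation as soon as it commutes with the
images of the generators.

\smallskip\noindent\textbf{1.}
By~(\ref{c3}), $\hat R_{23}$ commutes with $F_{12}F_{13}$. The lemma, with $B=M$ placed in the
first leg, gives a representation $L:A\to M$ with $L(T_2)=F_{12}$, and shows that $L$ is invertible
in $M\ot A^*$. For $I=(i_1,\dots,i_m)$ put $L_I=L_{i_m}\cdots L_{i_1}\in M^{\ot m}\ot A^*$. This is
a tensor power of $L$, with the legs in reverse order, so it is again a representation of $A$.
By~(\ref{conv}), $L_I(T_j)=F_{i_mj}\cdots F_{i_1j}$.

\smallskip\noindent\textbf{2.}
By~(\ref{c2}), $\hat R_{12}$ commutes with $(L_2L_1)(T_3)=F_{23}F_{13}$, and hence with $L_2L_1$.
The lemma, with $B=A^*$ and $Y=L$, gives a convolution invertible anti-homomorphism
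$\phi:A\to A^*$. Define $\chi(a,b)=\phi(a)(b)$, so that
\[
\chi(T_I,b)=L_I(b).
\]
This form is invertible by~(\ref{ident}). It satisfies~(\ref{m1}) and $\chi(1,b)=\ep(b)$ because
$\phi$ is an anti-homomorphism. It satisfies~(\ref{m2}) and $\chi(a,1)=\ep(a)$ because each $L_I$
is a representation.

\smallskip\noindent\textbf{3.}
Take disjoint lists $I$, $J$, and put $X=L_I(T_J)$. With $a=T_I$ and $b=T_J$, the two sides
of~(\ref{coc}) are
\[
X\,L_J(c_{(1)})L_I(c_{(2)})\qquad\text{and}\qquad L_J(c_{(1)})\,X\,L_I(c_{(2)}).
\]
So it is enough that $X$ commutes with the representation $L_J$. Let $l$ be a new leg. Then $X$ is
a product of matrices $F_{ij}$ and $L_J(T_l)$ is a product of matrices $F_{hl}$, where $i\in I$ and
$j,h\in J$. These commute, by~(\ref{c1}) if $j=h$, and because they occupy different legs if
$j\neq h$.
\end{proof}

\begin{remark}
The invertibility of $F$ is tacit in~\cite{JC}. It cannot be omitted, since $F=0$ solves the three
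equations. Indeed all the hypotheses are necessary. If $\chi$ is as in the conclusion, then
$\chi^{-1}(T_1,T_2)$ is inverse to $F_{12}$, the relations of $A(R)$ give~(\ref{c2})
and~(\ref{c3}), and~(\ref{coc}) on generators reads $F_{12}F_{23}F_{13}=F_{23}F_{12}F_{13}$.
\end{remark}

\begin{remark}\label{loc}
Although the theorem concerns $A(R)$, one often wants the cocycle on $H=A[d^{-1}]$, where $d$ is a
group-like element such as a quantum determinant. The same proof provides it. The bialgebra $H$ is
generated by the multiplicative matrix $\tilde T=T\oplus d^{-1}$. In the lemma, $u(d)$ and
$\bar u(d)$ are mutually inverse. Hence $u$ and $\bar u$ extend to $H$, take mutually inverse values
on $\tilde T$, and remain convolution inverses. Steps~1 and~2 thus give an invertible
anti-homomorphism $\phi:H\to H^*$ for which each $\phi(T_I)$ is a representation of $H$. It follows
that $\phi(d)$ is a character. So is its inverse, and therefore $\phi(\tilde T)$ is a
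representation of $H$. By Step~3, the matrices $\chi(a,T)$ and $\chi(T,c)$ commute for all
$a,c\in A$. Replacing $d$ by $d^{-1}$ in either place inverts the corresponding matrix, so
$\chi(\tilde T_1,\tilde T_2)$ satisfies~(\ref{c1}). The rest of the proof now applies with
$\tilde T$ in place of $T$.
\end{remark}

\section{The Fronsdal-Galindo $2$-cocycle from the Yang-Baxter equation}

From now on $\Bbbk=\CC$, and $R$ is the multiparameter standard $R$-matrix,
\begin{equation}
R=\sum_{i,j}p_{ij}\,e_{ii}\ot e_{jj}+\omega\sum_{i<j}e_{ij}\ot e_{ji},\qquad\omega=q-q^{-1},
\end{equation}
where $p_{ii}=q\neq0$ and $p_{ij}p_{ji}=1$ for $i\neq j$. The one result which we quote is that
this matrix satisfies the QYBE~\cite{FRT,Resh},
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}. \label{yb}
\end{equation}
By inspection, the first leg of $R$ is upper triangular, the second is lower triangular, and $R$
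commutes with $D\ot D$ for every diagonal matrix $D$.

Let $K$ and $K'$ be intervals of equal length in $\{1,\dots,n\}$, with $\max K\leq\min K'$, and let
$k\mapsto k'$ be the order-reversing bijection from $K$ to $K'$.

\begin{prop}\label{block}
Let $f_{ij}$, $a_i$, $b_j$ $(1\leq i,j\leq n)$ and $u_k$ $(k\in K)$ be non-zero numbers such that
\begin{enumerate}
\item[(a)] $f_{ij}$ does not change as $j$ runs over $K$, or as $i$ runs over $K'$;
\item[(b)] $f_{ik'}=a_ip_{ik}$ and $f_{kj}=p_{k'j}b_j$ for all $k\in K$ and all $i,j$.
\end{enumerate}
Then the matrix
\begin{equation}
F=\sum_{i,j}f_{ij}\,e_{ii}\ot e_{jj}
+\omega\sum_{\substack{k,l\in K\\k<l}}\frac{u_ka_l}{u_l}\,e_{kl}\ot e_{k'l'} \label{genF}
\end{equation}
satisfies the hypotheses of Theorem~\ref{main}.
\end{prop}

\begin{proof}
The matrix $F$ is triangular with non-zero diagonal entries, so it is invertible. Below, $k<l$ and
$r<s$ denote elements of $K$.

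\smallskip\noindent\emph{Equation~(\ref{c1}).}
By~(a), the first leg of $F$ lies in the span of the $e_{kl}$ and the diagonal matrices constant on
$K'$. The second lies in the span of the $e_{r's'}$ and the diagonal matrices constant on $K$. Since
$k<l\leq s'<r'$, we have $e_{kl}e_{r's'}=0=e_{r's'}e_{kl}$. Hence the two spans commute with each
other, which gives~(\ref{c1}).

\smallskip\noindent\emph{Equation~(\ref{c2}).}
Define a linear map $\alpha$ on lower triangular matrices by $\alpha(e_{lk})=e_{k'l'}$ and
$\alpha(e_{kk})=e_{k'k'}$ for indices in $K$, and by zero on the other matrix units. Because $K$ is
an interval, $\alpha$ reverses products. Applying it to the third leg of~(\ref{yb}) shows that
\[
Z=(\id\ot\alpha)(R)=\sum_{i}\sum_{k\in K}p_{ik}\,e_{ii}\ot e_{k'k'}
+\omega\sum_{k<l}e_{kl}\ot e_{k'l'}
\]
is a solution of~(\ref{c2}). Let $U$ be diagonal, with $u_k$ in position $k\in K$ and $1$ elsewhere,
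and let $D_a=\sum a_ie_{ii}$. By~(b),
\[
F=(U\ot1)\,Z\,(U^{-1}D_a\ot1)+\sum_i\sum_{j\notin K'}f_{ij}\,e_{ii}\ot e_{jj}.
\]
As $R$ commutes with every $D\ot D$, solutions of~(\ref{c2}) may be multiplied on either side by
diagonal matrices in the first leg, and every diagonal matrix is a solution. Thus both summands are
solutions. Their second legs lie in complementary diagonal blocks, so the cross terms vanish and
$F$ is a solution too.

\smallskip\noindent\emph{Equation~(\ref{c3}).}
Exchange the roles of the legs. On upper triangular matrices, let $\beta(e_{l'k'})=e_{kl}$ and
$\beta(e_{k'k'})=e_{kk}$, with the other matrix units sent to zero. Applying this product-reversing
map to the first leg of~(\ref{yb}) shows that
\[
W=(\beta\ot\id)(R)=\sum_{k\in K}\sum_jp_{k'j}\,e_{kk}\ot e_{jj}
+\omega\sum_{k<l}e_{kl}\ot e_{k'l'}
\]
is a solution of~(\ref{c3}). Let $V$ be diagonal, with $u_k$ in position $k'\in K'$ and $1$
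elsewhere, and let $D_b=\sum b_je_{jj}$. By~(b) we have $qa_l=f_{ll'}=qb_{l'}$, and so
\[
F=(1\ot V)\,W\,(1\ot V^{-1}D_b)+\sum_{i\notin K}\sum_jf_{ij}\,e_{ii}\ot e_{jj}.
\]
This is a solution of~(\ref{c3}), for the same reasons as before.
\end{proof}

\begin{ex}
Take $0<k<l<n$, $K=\{k,k+1\}$ and $K'=\{l,l+1\}$. Conditions~(a) and~(b) become
\begin{gather*}
f_{ik}=f_{i,k+1},\qquad f_{li}=f_{l+1,i},\\
p_{ik}f_{il}=p_{i,k+1}f_{i,l+1},\qquad p_{li}f_{ki}=p_{l+1,i}f_{k+1,i},
\end{gather*}
for all $i$. The only off-diagonal term of $F$ is a multiple of $e_{k,k+1}\ot e_{l+1,l}$, and for
$q^2\neq1$ its coefficient can be any non-zero number. These are the simple root $2$-cocycles
of~\cite{JC}. For $n=3$ they give the twist used there to reach the Cremmer-Gervais deformation of
$GL(3)$.
\end{ex}

The largest possible intervals give Proposition~3.4 of~\cite{JC}, which reads as follows.

\begin{prop}\label{fg}
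Let $n=2N-1$ and $i'=2N-i$. Suppose that, for $0<i,j<N$,
\begin{equation}
p_{ji'}=q\,p_{jN}p_{Ni'},\qquad
\frac{p_{ij}}{p_{iN}p_{Nj}}=\frac{p_{i'j'}}{p_{i'N}p_{Nj'}}. \label{pc}
\end{equation}
Choose $f\neq0$ and $\mu_1,\dots,\mu_{N-1}$, with $\mu_l\neq0$ for $l>1$. Put
$\lambda_{kl}=\omega f\,p_{l'l}\,\mu_k/\mu_l$ and
\begin{equation}
f_{ij}=\begin{cases}
q^{-1}p_{i'N}f& i,j\leq N,\\
p_{i'j}p_{jj'}f& i\leq N<j,\\
f& j\leq N<i,\\
q^{-1}p_{Nj'}f& N<i,j.
\end{cases} \label{ft}
\end{equation}
Then the matrix
\[
F=\sum_{i,j}f_{ij}\,e_{ii}\ot e_{jj}+\sum_{k<N}\mu_k\,e_{kN}\ot e_{k'N}
+\sum_{k<l<N}\lambda_{kl}\,e_{kl}\ot e_{k'l'}
\]
satisfies the hypotheses of Theorem~\ref{main}. It therefore defines a counital $2$-cocycle on
$A(R)$ and, by Remark~\ref{loc}, on $\CC_{q,p}[GL(2N-1)]$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{block} with $K=\{1,\dots,N\}$ and $K'=\{N,\dots,2N-1\}$. Inverting the
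first constraint in~(\ref{pc}) gives
\begin{equation}
q\,p_{ij}=p_{iN}p_{Nj}\qquad(i\geq N\geq j), \label{star}
\end{equation}
the cases $i=N$ and $j=N$ being trivial. For $j>N$ it follows that
$f_{Nj}=p_{Nj}p_{jj'}f=q^{-1}p_{Nj'}f$, and~(a) can now be read off from~(\ref{ft}).

For~(b), take
\[
a_i=\begin{cases}fp_{i'i}& i<N,\\ f/p_{iN}& i\geq N,\end{cases}\qquad
b_j=\begin{cases}f/p_{Nj}& j\leq N,\\ fp_{jj'}& j>N.\end{cases}
\]
The identity $f_{kj}=p_{k'j}b_j$ is the second line of~(\ref{ft}) when $j>N$, and is~(\ref{star})
when $j\leq N$. For $i\geq N$ we have $f_{ik'}=q^{-1}p_{Nk}f$, which equals $a_ip_{ik}$
by~(\ref{star}). For $i<N$, the identity $f_{ik'}=a_ip_{ik}$ reads
\[
q^{-1}p_{i'N}=p_{i'i}p_{iN}\quad(k=N),\qquad p_{i'k'}p_{k'k}=p_{i'i}p_{ik}\quad(k<N).
\]
On substituting for $p_{i'i}$ and $p_{k'k}$ from~(\ref{star}), the first of these holds identically
and the second becomes the second constraint in~(\ref{pc}).

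Suppose that $\omega\mu_1\neq0$, and put $u_k=\mu_k$ for $k<N$ and $u_N=\omega a_N$. Then the
coefficient $\omega u_ka_l/u_l$ in~(\ref{genF}) is $\mu_k$ for $l=N$ and $\lambda_{kl}$ for $l<N$.
So Proposition~\ref{block} applies to $F$.

The case $\omega\mu_1=0$ follows by continuity. Indeed,~(\ref{pc}) leaves $q$, the $p_{ij}$ with
$i<j\leq N$ and the $p_{Nj}$ with $j>N$ free, and expresses the other parameters as Laurent
monomials in these. Hence $\omega\mu_1\neq0$ on a dense set of admissible parameters, and
(\ref{c1})--(\ref{c3}) hold for all of them. The matrix $F$ is always invertible, being triangular
with non-zero diagonal entries.
\end{proof}

\begin{remark}
The twisted $R$-matrix $F_{21}RF^{-1}$ is written out in Appendix~B of~\cite{JC}, where it is
compared with the $R$-matrix of Fronsdal and Galindo. That matrix multiplication plays no part in
the proofs above, and we do not repeat it.
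\end{remark}

\begin{thebibliography}{99}

\bibitem{Dr} V.~G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990),
1419--1457.

\bibitem{Resh} N.~Yu. Reshetikhin, \emph{Multiparameter quantum groups and twisted
quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem{CG} E.~Cremmer and J.-L. Gervais, \emph{The quantum group structure associated with
non-linearly extended Virasoro algebras}, Comm. Math. Phys. \textbf{134} (1990), 619--632.

\bibitem{FG} C.~Fronsdal and A.~Galindo, \emph{Deformations of multiparameter quantum $gl(N)$},
Lett. Math. Phys. \textbf{34} (1995), 25--36.

\bibitem{H} T.~J. Hodges, \emph{Nonstandard quantum groups associated to certain Belavin-Drinfeld
triples}, arXiv:q-alg/9609029.

\bibitem{JC} A.~D. Jacobs and J.~F. Cornwell, \emph{Twisting $2$-cocycles for the construction of
new non-standard quantum groups}, J. Math. Phys. \textbf{38} (1997), 5383--5401;
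arXiv:q-alg/9702028, whose numbering we follow.

\bibitem{KM2} P.~P. Kulish and A.~I. Mudrov, \emph{On twisting solutions to the Yang-Baxter
equation}, arXiv:math/9811044.

\bibitem{KM1} P.~P. Kulish and A.~I. Mudrov, \emph{Universal $R$-matrix for esoteric quantum
group}, arXiv:math/9804006.

\bibitem{ESS} P.~Etingof, T.~Schedler and O.~Schiffmann, \emph{Explicit quantization of dynamical
$r$-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. \textbf{13}
(2000), 595--609.

\bibitem{IO} A.~P. Isaev and O.~V. Ogievetsky, \emph{On quantization of $r$-matrices for
Belavin-Drinfeld triples}, arXiv:math/0010190.

\bibitem{FRT} N.~Yu. Reshetikhin, L.~A. Takhtadzhyan and L.~D. Faddeev, \emph{Quantization of Lie
groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem{LT} R.~G. Larson and J.~Towber, \emph{Two dual classes of bialgebras related to the
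concepts of ``quantum group'' and ``quantum Lie algebra''}, Comm. Algebra \textbf{19} (1991),
3295--3345.

\bibitem{Maj} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press,
1995.

\bibitem{Mud} A.~I. Mudrov, \emph{Twisting cocycles in fundamental representation and triangular
bicrossproduct Hopf algebras}, arXiv:math/9804024.

\bibitem{RS} N.~Yu. Reshetikhin and M.~A. Semenov-Tian-Shansky, \emph{Quantum $R$-matrices and
factorization problems}, J. Geom. Phys. \textbf{5} (1988), 533--550.

\end{thebibliography}

\end{document}
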